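\documentclass[aps,pra,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ty}{\tilde y}
\newcommand{\tu}{\tilde u}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\begin{document}

\title{Power-Law Extinction of Landau-Zener Tunneling in Exciton-Polariton Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-level system swept through an avoided crossing ends with populations fixed by the Landau-Zener formula. We ask what replaces this formula for a polariton condensate in an accelerated lattice, fed by a reservoir with its own dynamics. The problem has so far been treated numerically. We complete its two-mode model by letting the mean reservoir density and the position of the reservoir grating evolve, and we analyze the resulting nonlinear scattering problem rigorously. The final tunneling probability is exactly zero at every sweep rate $\alpha$, for all lattice depths outside a discrete set. The upper band empties as $t^{-\eta}$ with $\eta=2g_R(P-P_{\rm th})/\alpha$, where $g_R$ is the polariton-reservoir interaction and $P-P_{\rm th}$ is the pump rate above threshold. For a shallow lattice we obtain the whole population curve and the switching time in closed form, to all orders in the interactions, the pump and the reservoir response time.
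\end{abstract}
\maketitle

\section{Introduction}

When two levels with gap $v$ are swept through an avoided crossing at rate $\alpha$, a fraction $\exp(-\pi v^2/2\alpha)$ tunnels to the upper band~\cite{LZ}. Mean-field interactions change this Landau-Zener (LZ) law, and can make tunneling persist in the adiabatic limit~\cite{NLZ}. Analytic results also exist for linear models with loss or gain~\cite{Loss}, and for nonlinear models with nonreciprocal or amplitude-dependent coupling~\cite{NR}. None of these models contains a gain medium that responds to the wave.

An exciton-polariton condensate has such a medium, the exciton reservoir that replaces its losses~\cite{WC}. Xu, Zhang and Liang~\cite{XZL} posed the LZ problem for this system. They derived a model with two condensate modes and one reservoir harmonic, integrated it numerically, and saw the initial mode empty after the crossing. They pointed out that a tunneling probability is hard to define without number conservation, and gave no formula for it. We know of no later analytic solution.

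The mechanism at work is known for static systems. Two beating modes write a grating in the gain medium, and the grating scatters the higher-frequency mode into the lower one. This is the Bogatov effect~\cite{Bog}. For coupled nanolasers with a large fixed splitting, Marconi \emph{et al.}~\cite{Mar} described it by a logistic equation whose scattering rate is inversely proportional to the splitting. Ma \emph{et al.}~\cite{Ma} found reservoir-induced relaxation and hole burning in static polariton lattices. A power-law tail after a sweep is also known for a qubit that emits into an Ohmic bath~\cite{XPV}.

In this work we solve the swept problem. First, we close the model of Ref.~\cite{XZL} and show that it has a unique incoming solution, so that the upper-band fraction $p(t)$ is well defined. Second, we prove that the upper band empties as $t^{-\eta}$, with
\begin{equation}
\eta=\frac{2g_R(P-P_{\rm th})}{\alpha},\label{eta}
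\end{equation}
unless the solution locks to one band. The exponent is exact, and does not depend on the lattice depth or on the polariton-polariton interaction. Next, we show that in a shallow lattice, uniformly for $t\ge0$,
\begin{equation}
p(t)\simeq\frac1{1+(t/t_*)^\eta},\quad
t_*=\frac{\Gamma}{\alpha}\,e^{\pi R/4g_R}\Big(\frac{2\alpha}{\pi v^2}\Big)^{1/\eta},\label{law}
\end{equation}
where $R$ is the stimulated scattering coefficient and $\Gamma$ is the relaxation rate of the grating. Finally, we prove that locking can occur only for a discrete set of depths. For all other depths $p(+\infty)=0$, however fast the sweep.

Section~\ref{s2} sets up the model, and Sec.~\ref{s3} treats its steady states at large detuning. Section~\ref{s4} derives the tunneling laws. Section~\ref{s5} studies the locked trajectories in phase space and two variants of the model. Section~\ref{s6} concludes.

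\section{Model}\label{s2}

With $\hbar$, the mass and the lattice wavenumber set to one, the condensate and the reservoir obey~\cite{WC,XZL}
\begin{align}
i\partial_t\psi&=\Big[\tfrac12(-i\partial_x-\alpha t)^2+v\cos x+g|\psi|^2\nonumber\\
&\qquad+g_Rn_R+\tfrac i2(Rn_R-\gamma_C)\Big]\psi,\label{gp}\\
\partial_tn_R&=P-\gamma_Rn_R-R|\psi|^2n_R.\label{res}
\end{align}
We take $\alpha,g_R,R,\gamma_C,\gamma_R>0$ and $P>P_{\rm th}=\gamma_R\gamma_C/R$. The constants $v$ and $g$ are any real numbers. We write
\begin{gather*}
\mu=P-P_{\rm th},\qquad n_0=\mu/\gamma_C,\qquad N_0=\gamma_C/R,\\
\Gamma=\gamma_R+Rn_0,\qquad \kappa=g_R+iR/2 .
\end{gather*}

Near the zone edge we project onto
\[
\psi=ae^{ix/2}+be^{-ix/2},\qquad n_R=N+ue^{ix}+u^*e^{-ix},
\]
as Ref.~\cite{Ma} did for a static lattice. Let $n=|a|^2+|b|^2$, $z=|a|^2-|b|^2$ and $\rho=ab^*$. Dropping a common real energy gives
\begin{align*}
i\dot a&=\big[-\tfrac{\alpha t}2+g|b|^2+\tfrac i2(RN-\gamma_C)\big]a+(\tfrac v2+\kappa u)b,\\
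i\dot b&=\big[\tfrac{\alpha t}2+g|a|^2+\tfrac i2(RN-\gamma_C)\big]b+(\tfrac v2+\kappa u^*)a .
\end{align*}
The global phase drops out in terms of $\zeta=a/b$, and the complete system is
\begin{subequations}\label{sys}
\begin{align}
\dot\zeta&=i(\alpha t+gz)\zeta-i(\tfrac v2+\kappa u)+i(\tfrac v2+\kappa u^*)\zeta^2,\\
\dot n&=(RN-\gamma_C)n+2R\RE(u\rho^*),\\
\dot N&=P-(\gamma_R+Rn)N-2R\RE(u\rho^*),\\
\dot u&=-(\gamma_R+Rn)u-RN\rho .
\end{align}
\end{subequations}
Here $\rho=n\zeta/(1+|\zeta|^2)$ and $z=n(|\zeta|^2-1)/(|\zeta|^2+1)$.

We regard $\zeta$ as a point of the Bloch sphere, and collect the other variables in $y=(n-n_0,N-N_0,u)\in\mathbb R^4$. The system is real-analytic on the whole sphere. It is invariant under a shift by half a lattice period,
\begin{equation}
(v,\zeta,u)\to(-v,-\zeta,-u).\label{par}
\end{equation}
Mode $b$ is the lower one at large negative times and the upper one at large positive times. The tunneling probability is therefore the limit at $t\to+\infty$ of
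\[
p(t)=|b|^2/n=(1+|\zeta|^2)^{-1}.
\]

Equation~(5) of Ref.~\cite{XZL} results from freezing $N$ at $N_0$ and keeping only $\RE u$. Freezing $N$ removes gain saturation. A real $u$ misses the grating $\sin x$, which is written whenever $\IM\rho\ne0$. We impose neither restriction, and return to the restricted model in Sec.~\ref{s5}.

Equations~(\ref{sys}) have two exact balance laws,
\begin{align*}
\tfrac{d}{dt}(n+N)&=P-\gamma_RN-\gamma_Cn,\\
\tfrac{d}{dt}(N^2-2|u|^2)&=2PN-2(\gamma_R+Rn)(N^2-2|u|^2).
\end{align*}
Call a solution \emph{admissible} if $n>0$ and $N>\sqrt2|u|$. This includes all data with a condensate and a positive reservoir density. The second law and $|\rho|\le n/2$ show that admissibility persists. The first then shows that admissible solutions exist and have bounded $y$ for all later times.

\section{Steady states at large detuning}\label{s3}

At large $|t|$ the relative phase of the modes rotates rapidly, and the method of averaging~\cite{SVM} applies. Below, $C$ denotes constants that may change from line to line and are uniform for bounded $v$.

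\subsection{Averaged equations}

\textbf{Lemma 1.} \emph{Fix an integer $M\ge3$ and a bounded range of $v$ and $y$. For large $|t|$ there is a change of variables $(\zeta,y)\to(\xi,\ty)$, within $O(1/|t|)$ of the identity, such that}
\begin{subequations}\label{nf}
\begin{align}
\dot\xi&=\big[i(\alpha t+\omega)+\lambda/t\big]\xi+t^{-M}r\qquad(|\xi|\le2),\label{nfa}\\
\dot{\ty}&=f(\ty)+h/t .\label{nfb}
\end{align}
\end{subequations}
\emph{For $|\xi|\ge1/2$, the variable $w=1/\xi$ obeys Eq.~(\ref{nfa}) with the bracket negated and a different $r$. The field $f$ is the right side of the equations for $(n,N,u)$ at $\rho=0$. The functions $\omega$ and $\lambda$ are real, and}
\begin{equation}
\omega=gz+O(|t|^{-1}),\quad \lambda=\tfrac\eta2+O(|\ty|+|t|^{-1}).\label{lam}
\end{equation}
\emph{The transformation and $\omega,\lambda,r,h$ are real-analytic in $1/t$, $v$ and the variables, and they respect the symmetry~(\ref{par}). The bounds on $\omega,\lambda,h$ do not depend on $M$ once $|t|$ exceeds some $T(M)$.}

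\emph{Proof.} Let $\epsilon=1/\alpha t$, and let $J=i\zeta\partial_\zeta-i\zeta^*\partial_{\zeta^*}$ generate rotations of the sphere. The vector field of Eqs.~(\ref{sys}) is $J/\epsilon+F_0+F_++F_-$, where $F_0=gzJ+f\cdot\partial_y$,
\begin{align*}
F_+={}&i(\tfrac v2+\kappa u^*)\zeta^2\partial_\zeta+i(\tfrac v2+\kappa^*u^*)\partial_{\zeta^*}\\
&-RN\rho\,\partial_u+Ru^*\rho\,(\partial_n-\partial_N),
\end{align*}
and $F_-$ is the complex conjugate of $F_+$. One has $[J,F_0]=0$ and $[J,F_\pm]=\pm iF_\pm$.

Every analytic field is the sum of its average over the rotation and a term $[J,S]$, with a unique analytic $S$ of zero average. Suppose this term is $[J,S_j]$ at order $\epsilon^{j-1}$. Pulling back by the time-$\epsilon^j$ flow of $S_j$ cancels it. All other changes, including those from $\dot\epsilon=-\alpha\epsilon^2$, are of order $\epsilon^j$ or higher.

After $M$ steps the field is rotation invariant up to $O(\epsilon^M)$. The $\xi$ component of an invariant field is $\xi$ times an analytic function of $|\xi|^2$ and $\ty$, and likewise for $w$. This gives Eqs.~(\ref{nf}). Each step respects the symmetry~(\ref{par}), because $S_j$ is unique. Raising $M$ leaves the lower orders unchanged.

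It remains to find $\lambda$. The first generator is $S_1=-iF_++iF_-$. The invariant term of order $\epsilon$ is therefore
\[
F_1=\tfrac12\big\langle[S_1,F_++F_-]\big\rangle=-i[F_+,F_-].
\]
Apply it to $L=\ln|\zeta|^2$. We have
\begin{align*}
F_-L&=-i(\tfrac v2+\kappa^*u)\zeta^*-i(\tfrac v2+\kappa u)/\zeta,\\
F_+F_-L&=iRN(\kappa^*|a|^2+\kappa|b|^2)\\
&\quad-2i\IM\big[(\tfrac v2+\kappa u^*)(\tfrac v2+\kappa u)\big].
\end{align*}
The last term vanishes at $u=0$. Hence
\begin{equation}
F_1L=2\IM(F_+F_-L)=2g_RRNn+O(|u|).\label{F1}
\end{equation}
Since $F_0L=0$ and $RN_0n_0=\mu$, this proves Eq.~(\ref{lam}). $\square$

We call $\xi$ and $\ty$ the dressed variables. The quantity $\tilde p=(1+|\xi|^2)^{-1}$ is the fraction in mode $b$ with the forced admixture of the other mode removed, and $p=\tilde p+O(1/|t|)$. The angle $\vartheta=\arctan|\xi|$ obeys, on the whole sphere,
\begin{equation}
\dot\vartheta=\frac\lambda t\sin\vartheta\cos\vartheta+O(|t|^{-M}).\label{th}
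\end{equation}
Equations for such moduli are understood to hold almost everywhere.

\subsection{Relaxation of the densities}

\textbf{Lemma 2.} \emph{There are constants $C_1<C_0$, independent of $M$, with the following properties.
(i) Every admissible solution has $|\ty|<C_1/t$ for large $t$.
(ii) A solution with $y\to0$ as $t\to-\infty$ has $|\ty|<C_1/|t|$ for large negative $t$.
(iii) For large $T$, the bound $|\ty(T)|\le C_1/T$ implies $|\ty|\le C_0/t$ for all $t\ge T$.}

\emph{Proof.} We have $f(y)=Ay+O(|y|^2)$, where $A$ acts as $-\Gamma$ on $u$ and as
\[
\begin{pmatrix}0&Rn_0\\-\gamma_C&-\Gamma\end{pmatrix}
\]
on the densities. All its eigenvalues have negative real part, and $h$ is bounded on the whole sphere. Variation of constants in Eq.~(\ref{nfb}) gives (ii) and (iii). It also gives (i), once we know that $y\to0$.

For an admissible solution, the $u$ component of Eq.~(\ref{nfb}) has a damping rate of at least $\gamma_R/2$ at large $t$. So $u=O(1/t)$. Using $|\rho|\le n/2$ in Eqs.~(\ref{sys}), we obtain
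\[
\frac d{dt}\Big(\ln n+\frac{RN}{\gamma_R}\Big)=\frac{R\mu-R^2nN}{\gamma_R}+O(1/t).
\]
At large $t$ the right side is positive whenever $n$ is small, and $N$ is bounded. Thus $n$ stays away from zero. So does $N$, because $P>0$.

Every limit of time translates of $(n,N)$ is therefore a complete orbit of the equations with $u=0$, lying in a compact subset of the open quadrant. On such an orbit $V=n-n_0\ln n+N-N_0\ln N$ satisfies
\[
\dot V=-P(N-N_0)^2/(NN_0).
\]
By LaSalle's principle the orbit tends to $(n_0,N_0)$ in both time directions. Then $V$ is constant on it, and the orbit is that point. Hence $y\to0$. $\square$

\subsection{Locked states and the incoming solution}

We say that a solution is \emph{locked} to mode $b$ on a half-line $|t|\ge T$ if, on that half-line,
\[
|\xi|\le|t|^{2-M},\qquad|\ty|\le C_0/|t| .
\]
Locking to mode $a$ is defined with $w$ in place of $\xi$.

\textbf{Lemma 3.} \emph{Take $C_0$, then $M$, then $T$ sufficiently large. For either mode there is exactly one locked solution on $t\le-T$. On $t\ge T$ there is exactly one for each $\ty(T)$ with $|\ty(T)|\le C_1/T$. These solutions depend real-analytically on $v$ and $\ty(T)$.}

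\emph{Proof.} For mode $b$ put $\theta=\alpha t^2/2-gn_0t$, and write Eqs.~(\ref{nf}) as $\dot\xi=i\dot\theta\xi+G_1$ and $\dot{\ty}=A\ty+G_2$. A locked solution satisfies
\begin{align*}
\xi(t)&=\int_{\pm\infty}^te^{i\theta(t)-i\theta(s)}G_1\,ds,\\
\ty(t)&=e^{A(t-T)}\ty(T)+\int_T^te^{A(t-s)}G_2\,ds .
\end{align*}
On $t\le-T$ the second line is replaced by the integral from $-\infty$.

Use the norm $\max\{\sup|t|^{M-2}|\xi|,\ \sup|t||\ty|/C_0\}$. On its unit ball,
\begin{align*}
|G_1|&\le C(1+C_0)|t|^{1-M}+O(|t|^{-M}),\\
|G_2|&\le C/|t|+O(t^{-2}),
\end{align*}
with $C$ independent of $M$ and $C_0$. The first expression also bounds the Lipschitz constant of $G_1$ with respect to the norm. That of $G_2$ is $O(t^{-2})$.

The integral operator thus has Lipschitz constant at most $C(1+C_0)/(M-2)+O(1/T)$. It maps the ball into itself if $C_0\gg1+C_1$, $M\gg C_0$ and $T$ is large. It is an analytic contraction, so its fixed point is unique and analytic in the parameters. Mode $a$ is treated in the same way, with $\theta=-\alpha t^2/2-gn_0t$. $\square$

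From now on $M$ is as in Lemma~3 and exceeds $\eta/2+2$.

There is exactly one solution with $p\to1$ and $y\to0$ as $t\to-\infty$. Existence follows from Lemma~3. For uniqueness, note that any such solution has $\lambda>0$ at large negative $t$. Equation~(\ref{th}) then gives $\dot\vartheta\le C|t|^{-M}$, so $\vartheta\le C|t|^{1-M}$. Together with Lemma~2(ii), this shows that the solution is locked to $b$.

We call it the \emph{incoming solution}. It is admissible, exists for all $t$, and is analytic in $v$, uniformly on every half-line $t\le T$.

\section{Landau-Zener tunneling}\label{s4}

\subsection{The power law}

\textbf{Theorem 1.} \emph{For every admissible solution, $n=n_0+O(1/t)$ as $t\to+\infty$, and the limit}
\begin{equation}
K=\lim_{t\to+\infty}t^\eta\,\tilde p(t)\in[0,\infty]
\end{equation}
\emph{exists. There are three cases.}
\begin{itemize}
\item \textbf{Case 1:} \emph{$0<K<\infty$. Then $p\to0$. More precisely, $p\sim Kt^{-\eta}$ for $\eta<2$, $p=O(t^{-2})$ for $\eta=2$, and $p=(v/2\alpha t)^2+o(t^{-2})$ for $\eta>2$.}
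\item \textbf{Case 2:} \emph{$K=0$. The solution is locked to the lower mode $a$, and $p\to0$.}
\item \textbf{Case 3:} \emph{$K=\infty$. The solution is locked to the upper mode $b$, and $p\to1$.}
\end{itemize}

The term $(v/2\alpha t)^2$ is the ordinary admixture of mode $b$ in the lower band. The constant $K$ does not depend on $M$, since raising $M$ changes the dressed variables by $O(t^{-M-1})$.

\emph{Proof.} By Lemma~2 we can choose $T$ with $|\ty|\le C_0/t$ for $t\ge T$. There $\lambda=\eta/2+O(1/t)>0$, so Eq.~(\ref{th}) gives $\dot\vartheta\ge-Ct^{-M}$. Hence $\vartheta$ converges. Because $\int dt/t$ diverges, the limit is $0$ or $\pi/2$.

If the limit is $0$, integrating the inequality from $t$ to $\infty$ gives
\begin{equation}
\vartheta\le Ct^{1-M}\qquad(t\ge T).\label{lb}
\end{equation}
This is Case~3.

If the limit is $\pi/2$, the equation for $w$ gives
\begin{equation}
\frac d{dt}\big(t^{\eta/2}|w|\big)=O(t^{-2})\,t^{\eta/2}|w|+O(t^{\eta/2-M}).\label{weq}
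\end{equation}
Both coefficients are integrable, so $t^{\eta/2}|w|$ has a finite limit $\sqrt K$.

For $\beta=\pi/2-\vartheta$, Eq.~(\ref{th}) implies
\[
\frac d{dt}\big(t^{\eta/2}e^{-C/t}\beta\big)\ge-Ct^{\eta/2-M}.
\]
If $K=0$, integration from $t$ to $\infty$ yields
\begin{equation}
\beta\le Ct^{1-M}\qquad(t\ge T),\label{la}
\end{equation}
which is Case~2.

Finally, the generator $S_1$ and $u=O(1/t)$ give
\[
\frac ba=w-\frac v{2\alpha t}+O\Big(\frac{|w|^2}t+\frac1{t^2}\Big).
\]
The statements about $p$ follow. $\square$

\subsection{Exact response to a shallow lattice}

At $v=0$ the incoming solution is $\zeta=0$, $y=0$. By analyticity and the symmetry~(\ref{par}),
\[
(\zeta,u)=v\,(\zeta_1,u_1)+O(v^3)
\]
uniformly on every half-line $t\le T$. With $\tau=t-gn_0/\alpha$, the coefficients satisfy
\begin{equation}
\dot\zeta_1=i\alpha\tau\zeta_1-\tfrac i2-i\kappa u_1,\qquad\dot u_1=-\Gamma u_1-\mu\zeta_1,\label{lin}
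\end{equation}
and vanish as $t\to-\infty$.

We use a Fourier integral, as Majorana and Demkov and Osherov did for conservative crossings~\cite{DO}. The solution is
\begin{subequations}\label{exact}
\begin{align}
\zeta_1&=\int e^{iq\tau}\phi(q)\,dq,\qquad u_1=-\mu\int\frac{e^{iq\tau}\phi(q)}{\Gamma+iq}\,dq,\\
\phi(q)&=-\frac i{2\alpha}\,e^{-iq^2/2\alpha}\Big(1+\frac{iq}\Gamma\Big)^{\nu},\qquad\nu=\frac{\kappa\mu}\alpha .
\end{align}
\end{subequations}
The integrals run from $0$ to $\infty e^{-i\pi/4}$, and the power takes its principal value.

The second of Eqs.~(\ref{lin}) holds by inspection. An integration by parts reduces the first to
\[
\alpha\phi'=\Big[-iq+\frac{i\kappa\mu}{\Gamma+iq}\Big]\phi,\qquad\alpha\phi(0)=-\frac i2,
\]
which $\phi$ satisfies. Both integrals vanish as $\tau\to-\infty$, by dominated convergence.

No other solution of Eqs.~(\ref{lin}) vanishes there. To see this, note that $r$ and the $u$ component of $h$ are odd under~(\ref{par}), and so are $O(|v|+|\xi|+|\tu|)$. For $|\xi|\le2$ and $|\ty|\le C_0/|t|$ we therefore have
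\begin{subequations}\label{ineq}
\begin{align}
\frac{d|\xi|}{dt}&=\Big[\frac\eta{2t}+O(t^{-2})\Big]|\xi|+O\Big(\frac{|v|+|\xi|+|\tu|}{|t|^M}\Big),\label{ia}\\
\frac{d|\tu|}{dt}&\le-\frac\Gamma2|\tu|+C\,\frac{|v|+|\xi|}{|t|}.\label{ib}
\end{align}
\end{subequations}
The difference of two solutions of Eqs.~(\ref{lin}), in dressed variables, obeys these relations with $v=0$. Suppose that it vanishes at $-\infty$, and let $\sigma(t)=\sup_{s\le t}|\xi(s)|$. For large negative $t$, Eq.~(\ref{ib}) gives $|\tu|\le C\sigma$. Equation~(\ref{ia}) then gives $\sigma\le C|t|^{1-M}\sigma$, so the difference is zero.

For $\tau\to+\infty$ we deform the contour. Go from $0$ to $\alpha\tau(1+i)/2$ along the ray $\arg q=\pi/4$, and then follow the line $q=\alpha\tau+xe^{-i\pi/4}$ with increasing real $x$. The branch cut $[i\Gamma,i\infty)$ is not crossed.

On the first piece, $|e^{iq\tau-iq^2/2\alpha}|\le e^{-|q|\tau/2\sqrt2}$, so its contribution is $O(1/\tau)$. On the second, this exponential equals $e^{i\alpha\tau^2/2}e^{-x^2/2\alpha}$. Since $\nu=\eta/2+iR\mu/2\alpha$, Laplace's method gives
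\begin{align}
|\zeta_1|^2&=\frac\pi{2\alpha}\Big(1+\frac{\alpha^2\tau^2}{\Gamma^2}\Big)^{\eta/2}e^{-\frac{R\mu}\alpha\arctan\frac{\alpha\tau}\Gamma}\big[1+O(\tau^{-1})\big]\nonumber\\
&=c^2t^\eta\big[1+O(t^{-1})\big],\label{asy}
\end{align}
where
\begin{equation}
c^2=\frac\pi{2\alpha}\,e^{-\pi R\mu/2\alpha}\Big(\frac\alpha\Gamma\Big)^\eta .\label{c}
\end{equation}

The three factors have distinct origins. The first gives the LZ transfer $\pi v^2/2\alpha$. The second comes from hole burning, which suppresses the weaker mode while the detuning is within about $\Gamma$ of resonance. The third is the accumulated Bogatov gain. The interaction $g$ only shifts the time of the crossing. With $t_*$ from Eq.~(\ref{law}), we have $c^2v^2=t_*^{-\eta}$.

\subsection{The complete population curve}

The expansion in $v$ fails when $t$ approaches $t_*$. The averaged equations carry it through the nonlinear stage.

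\textbf{Theorem 2.} \emph{Let $v\to0$, $v\ne0$, with all other parameters fixed. For the incoming solution,}
\begin{equation}
K=\frac{2\alpha}{\pi v^2}\,e^{\pi R\mu/2\alpha}\Big(\frac\Gamma\alpha\Big)^\eta\,[1+o(1)].\label{K}
\end{equation}
\emph{Moreover, $p\to1$ uniformly for $t\le0$, and}
\begin{equation}
\sup_{t\ge0}\Big|p(t)-\frac1{1+(t/t_*)^\eta}\Big|\longrightarrow0 .\label{unif}
\end{equation}

\emph{Proof.} Fix a large $T$. Equations~(\ref{lin}) and~(\ref{asy}) give $u_1(T)=O(T^{\eta/2})$. By the symmetry~(\ref{par}), dressing changes $\zeta$ and $u$ by $O((|v|+|\zeta|+|u|)/T)$. So for all sufficiently small $v$,
\[
|\xi(T)|=c|v|T^{\eta/2}\big[1+O(1/T)\big],\quad|\tu(T)|\le C|v|T^{\eta/2}.
\]
All constants in this proof are independent of $T$ and $v$. Lemma~2(i) at $v=0$ and continuity give $|\ty(T)|\le C_1/T$. Hence $|\ty|\le C_0/t$ for all $t\ge T$.

Let $t_1\le\infty$ be the first time after $T$ at which $|\xi|=1$. On $[T,t_1)$ put
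\[
m(t)=|v|+\max_{T\le s\le t}s^{-\eta/2}|\xi(s)| .
\]
Equation~(\ref{ib}) gives $|\tu|\le Ct^{\eta/2}m$. Equation~(\ref{ia}) then gives
\[
\Big|\frac d{dt}\big(t^{-\eta/2}|\xi|\big)\Big|\le\frac{Cm(t)}{t^2}.
\]
It follows that $m(t)\le m(T)+Cm(t)/T$, so $m\le C|v|$. Integrating once more,
\begin{equation}
|\xi(t)|=c|v|\,t^{\eta/2}\big[1+O(1/T)\big]\label{grow}
\end{equation}
on $[T,t_1)$. In particular $t_1$ is finite.

From $t_1$ onward, Eq.~(\ref{weq}) gives $t^{\eta/2}|w|=t_1^{\eta/2}[1+O(1/t_1)]$, which also keeps $|w|$ below $2$. Equation~(\ref{grow}) thus holds for all $t\ge T$.

It follows that $K=t_*^\eta[1+O(1/T)]$, and that the difference in Eq.~(\ref{unif}) is $O(1/T)$ for $t\ge T$. For $t\le T$, both $p$ and (for $t\ge0$) the comparison function tend uniformly to $1$ as $v\to0$. Letting $v\to0$ and then $T\to\infty$ completes the proof. $\square$

An arbitrarily shallow lattice therefore transfers the whole condensate to the lower band. Its depth sets only the time of the switch, through $t_*\propto|v|^{-2/\eta}$.

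\section{The motion in phase space}\label{s5}

\subsection{Locked trajectories are exceptional}

Phase space has six real dimensions. By Lemma~3, the solutions locked to a given mode from time $T$ onward form a four-dimensional analytic graph,
\begin{equation}
\xi(T)=H\big(\ty(T),v\big),\label{graph}
\end{equation}
where $H$ takes values in the sphere. Taking the union over integer $T$ shows that Cases~2 and~3 have measure zero among admissible initial data. The incoming solution is one particular trajectory, so it needs a separate argument.

\textbf{Theorem 3.} \emph{Fix all parameters except $v$. The incoming solution belongs to Case~1 for every real $v$ outside a set with no finite accumulation point. For all such $v$, the tunneling probability $p(+\infty)$ is zero.}

\emph{Proof.} Let $E$ be the set of $v$ for which Case~3 occurs, and fix any real $v_0$. By Lemma~2(i) and continuity, there are a large $T$ and an open interval $I\ni v_0$ such that $|\ty(T;v)|<C_1/T$ for all $v\in I$.

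By Lemma~2(iii), the bound~(\ref{lb}) holds with this same $T$ for every $v\in E\cap I$. Thus $v\in I$ belongs to $E$ exactly when the solution is locked to $b$ on $[T,\infty)$, that is, when Eq.~(\ref{graph}) holds. Both sides of that equation are real-analytic in $v$. So $E\cap I$ is either all of $I$ or has no accumulation point in $I$.

The accumulation points of $E$ therefore form an open and closed subset of $\mathbb R$. Theorem~2 shows that small nonzero $v$ lie outside $E$, so this subset is empty. The same argument, with Eq.~(\ref{la}), applies to Case~2. $\square$

\subsection{The frozen-reservoir model}

The power law also holds for the original model of Ref.~\cite{XZL}. There $N=N_0$, $u$ is real, and $\dot u=-(\gamma_R+Rn)u-\gamma_C\RE\rho$. Solutions are bounded, because
\[
\frac d{dt}\Big(n+\frac{u^2}{N_0}\Big)=-\frac{2(\gamma_R+Rn)u^2}{N_0}.
\]

The construction in Lemma~1 applies with $F_+u=-\gamma_C\rho/2$, and again gives $u=O(1/t)$. Equation~(\ref{F1}) becomes $F_1L=g_R\gamma_Cn+O(|u|)$.

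Now $F_0n=0$ and $F_+F_-n=-R\gamma_C|\rho|^2/2+O(n|u|)$. The real leading term cancels in the commutator, so $F_1n=O(n|u|)$. The $n$ components of all higher terms also vanish at $n=0$. The dressed density thus satisfies $d\ln\tilde n/dt=O(t^{-2})$, and $n=n_\infty+O(1/t)$ with $n_\infty>0$.

The proof of Theorem~1 then shows that either $p\to1$ or $t^{\eta_\infty}\tilde p$ has a finite limit, where
\begin{equation}
\eta_\infty=g_R\gamma_Cn_\infty/\alpha .
\end{equation}
For data with $n=n_0$ and $u=0$, this is at most $\eta/2$.

The parameters of Fig.~3(a1) in Ref.~\cite{XZL} give $\eta\approx22$, while $\pi v^2/2\alpha\approx3\times10^{-4}$. Such a large exponent is consistent with the emptying of the initial mode reported there, which the LZ transfer alone could not produce.

\subsection{Beyond two modes}

The algebraic gain is also present without the truncation. Linearize Eqs.~(\ref{gp}) and~(\ref{res}) at $v=0$ about the accelerated plane wave $\psi_0$ of mode $b$, with $\psi=\psi_0(1+\zeta e^{ix}+\chi^*e^{-ix})$. The vector $Z=(\zeta,\chi)^{\mathsf T}$ obeys
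\begin{gather*}
\dot Z=i(\alpha t+\tfrac12)Z-iBZ-iu\,k,\quad\dot u=-\Gamma u-\mu(\zeta+\chi),\\
B=\begin{pmatrix}\frac12+gn_0&gn_0\\-gn_0&-\frac12-gn_0\end{pmatrix},\qquad k=\begin{pmatrix}\kappa\\-\kappa^*\end{pmatrix}.
\end{gather*}
For $gn_0>-1/4$, the matrix $B$ has eigenvalues $\pm\frac12\sqrt{1+4gn_0}$.

Two averaging steps decouple $u$ from $Z$ up to $O(t^{-2})$, and add $(\mu/\alpha t)\,k\,(1,1)$ to the $Z$ block. A further substitution $1+O(1/t)$ removes the off-diagonal part of this term in the eigenbasis of $B$. Its diagonal entries are
\[
\frac\mu{\alpha t}\Big(\pm\frac{g_R}{\sqrt{1+4gn_0}}+\frac{iR}2\Big).
\]

The system is now diagonal up to an integrable remainder, and the differences of the real parts of its diagonal entries keep fixed signs. By Levinson's theorem~\cite{CL}, such a system has solutions asymptotic to those of its diagonal part. One of them grows as
\[
|Z|^2\propto t^{\,\eta/\sqrt{1+4gn_0}} .
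\]
The exponent reduces to $\eta$ in the two-mode regime $|g|n_0\ll1$.

\section{Conclusion}\label{s6}

We have solved the long-time LZ problem for two polariton modes coupled to a dynamical reservoir. The reservoir grating gives the lower mode a gain that falls as the inverse detuning. Under a linear sweep its time integral diverges, so the tunneling probability vanishes for all lattice depths outside a discrete set. The process is described by the exact exponent~(\ref{eta}) and by the constant $K$. For a shallow lattice, Eqs.~(\ref{exact}), (\ref{K}) and~(\ref{unif}) give the amplitude, this constant and the whole population curve.

The theorems concern the noiseless two-mode model. In a real lattice that model needs $|\alpha t|\ll1$ in recoil units, so the switch is described by it when $\alpha t_*\ll1$. Our result for the untruncated equations is linear only. Theorem~2 takes $v\to0$ at fixed $\alpha$, and we claim no uniformity as $\alpha\to0$. We have not found $K$ in closed form for deep lattices, nor decided whether the incoming solution ever locks at a nonzero depth.

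\end{document}
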